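\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{problem*}{Hedgehog Problem}
\newtheorem*{CK*}{Cohn--Kumar Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Hedgehogs of maximal capacity in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hedgehog is a union of $N$ unit segments issuing from the origin of $\R^d$. For $d=2$, Dubinin proved in 1984 that its transfinite diameter is largest when the segments are equally spaced. His method, dissymmetrization, needs a Dirichlet integral and a circle of directions. Here we solve the problem in every dimension, and for Riesz capacities as well, whenever the sphere carries a sharp configuration of $N$ points. In particular, the extremal hedgehogs with $4$, $6$ and $12$ spikes in $\R^3$ point to the vertices of the regular tetrahedron, octahedron and icosahedron. The segment can be replaced by any compact subset of a ray or of a half-plane.
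\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

In 1984 Dubinin \cite{Du1} \cite[Ch.\ 4]{Du2} proved that a union of $N$ unit segments issuing from a point of the plane has transfinite diameter at most $4^{-1/N}$, the value taken when the angles between consecutive segments are equal. This inequality later became the analytic half of Dimitrov's proof \cite{Di} of the Schinzel--Zassenhaus conjecture. Transfinite diameters of sets in space go back to P\'olya and Szeg\H{o} \cite{PS}, and so the same question can be asked in any dimension.

\begin{problem*}
Find the sets $Y\subset S^{d-1}$ of $N$ unit vectors for which the hedgehog
$$
H(Y):=\{ry\,|\ y\in Y,\ 0\le r\le1\}\subset\R^d
$$
has the largest capacity $\capa_s\!\big(H(Y)\big)$.
\end{problem*}

\noindent To define the capacity, fix $s>-2$ and let
\begin{equation}\label{fs}
f_s(u):=\begin{cases}u^{-s/2}/s&\text{if }s\ne0,\\ -\frac12\log u&\text{if }s=0\end{cases}\qquad\qquad(u>0).
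\end{equation}
This function is strictly decreasing. We let $f_s(0)\in\{0,+\infty\}$ be its limit at $0$. The energy of a compactly supported probability measure $\mu$ on a Euclidean space is
$$
I_s(\mu):=\iint f_s\big(|x-x'|^2\big)\,d\mu(x)\,d\mu(x').
$$
For a non-empty compact set $E$, the number $\capa_s(E)\ge0$ is defined by
\begin{equation}\label{cap}
f_s\big(\capa_s(E)^2\big)=\min_\mu I_s(\mu),
\end{equation}
where $\mu$ runs over the probability measures on $E$. The minimum exists by lower semi-continuity, and we set $\capa_s(\emptyset):=0$. Thus $\capa_0$ is the transfinite diameter, while $\capa_s$ for $s\neq0$ is the Riesz capacity, normalized to scale like a length. A segment has positive capacity exactly when $s<1$ \cite{La}, so the Hedgehog Problem concerns the range $-2<s<1$.

Dubinin's method is to cut the plane into sectors and rotate them, in such a way that a symmetric function remains continuous and keeps its Dirichlet integral. It applies equally to rotations about an axis of codimension two. Using the extension of Caffarelli and Silvestre \cite{CS}, it can be adapted to the Riesz kernels which invert $(-\Delta)^\gamma$ for $0<\gamma<1$. When $d\ge3$, however, a segment has capacity zero for the Laplacian and for all these powers of it. Moreover, there is no known way to cut and reassemble a function with, say, icosahedral symmetry. As far as we know, the Hedgehog Problem was open even for four spikes in $\R^3$.

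Much more is known if each spike is replaced by a unit point charge at its tip. A finite set $X\subset S^{d-1}$ is called \emph{sharp} if exactly $m\ge1$ inner products occur between distinct points of $X$, and every polynomial of degree at most $2m-1$ has the same average over $X$ as over the sphere. Examples are the regular polygons in $S^1$, regular simplices centered at the origin, cross-polytopes, the icosahedron, and the normalized minimal vectors of the $E_8$ and Leech lattices. Using Yudin's linear programming bound \cite{Yu}, Cohn and Kumar \cite{CK} proved in 2007 that sharp sets, and also the $120$ vertices of the regular $600$-cell in $S^3$, minimize the energy for every completely monotonic function of the squared distance. Exner and Kondej \cite{EK} applied this to hedgehogs in $\R^3$, in order to optimize the ground state of a Schr\"odinger operator with an attractive interaction along the spikes.

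In the problem of \cite{EK}, an irregular hedgehog can be tested with a function which is the same on every spike. This does not work for capacity. We need a lower bound for the energy of \emph{every} measure on $H(Y)$, and the charge can lower its energy by moving along the spikes and from one spike to another. Here we show that this freedom never makes up for a bad choice of directions.

\vskip.3cm
\noindent{\it Let $X\subset S^{d-1}$ be sharp, or be the vertex set of the regular $600$-cell, and let $-2<s<1$. Then $\capa_s\!\big(H(Y)\big)\le\capa_s\!\big(H(X)\big)$ for all $Y\subset S^{d-1}$ with $|Y|=|X|$.}
\vskip.3cm

The shape of the spikes turns out to be irrelevant. For an integer $k\ge0$, let $P:=[0,\infty)\times\R^k$. Given a compact set $A\subset P$, put
$$
H(Y,A):=\big\{(ry,z)\,\big|\ y\in Y,\ (r,z)\in A\big\}\subset\R^d\times\R^k.
$$
This set consists of $|Y|$ copies of $A$, hinged along the \emph{axis} $\{0\}\times\R^k$. The statement above is the case $k=0$, $A=[0,1]$ of the following result.

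\begin{theorem*}
Let $d\ge2$, and let $X\subset S^{d-1}$ be sharp, or be the vertex set of the regular $600$-cell. Suppose that $s>-2$ and $s\ge k-3$. Then, for every compact set $A\subset P$ and every $Y\subset S^{d-1}$ with $|Y|\le|X|$,
\begin{equation}\label{Main}
\capa_s\!\big(H(Y,A)\big)\le\capa_s\!\big(H(X,A)\big).
\end{equation}

Suppose moreover that $H(X,A)$ has positive capacity and meets the axis in a set of capacity zero. Then equality holds in \eqref{Main} if and only if every distance occurs as often in $Y$ as it does in $X$.\footnote{\ By \cite[Thm.\ 1.2]{CK}, this forces $Y$ to be congruent to $X$ in all the examples named above.}
\end{theorem*}

\noindent For $d=2$ the theorem applies to every number of spikes. The part $s\ge k$ of this case is the one accessible to dissymmetrization, and we claim no novelty for it beyond the proof. The new cases are $d\ge3$, and $d=2$ with $k-3\le s<k$. If $k\le1$, there is no condition on $s$ other than $s>-2$.

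We do not solve the Hedgehog Problem for all $N$ when $d\ge3$. Even for point charges the optimal configuration is known only in rare cases. Nor does our method apply to Baernstein's conjecture \cite{Ba} on the harmonic measure of radial slits in a disc, since that harmonic measure is not given by a minimal energy.

We deduce the Main Theorem from an inequality between energies, Theorem \ref{Symmetrization} below. It says that if a measure lives on $|X|$ spikes, then spreading it evenly over the directions in $X$, without changing its distribution in $(r,z)$, does not increase its energy. Thus we never need to know an equilibrium measure. Unlike the result of Cohn and Kumar, this inequality depends on special properties of the Riesz kernel. It is false for the Gaussian kernel, already for three rays in the plane, and it is false for $f_s$ if $s<k-6$ (see Lemma \ref{Counterexample}).

In \S\ref{Kernel} we expand the Riesz kernel in powers of $1+y\cdot y'$, where $y$ and $y'$ are the directions of two spikes. The coefficients are kernels on $P$, and we show that they are both non-negative and positive semi-definite. In \S\ref{Directions} we show that these two kinds of positivity suffice to carry the linear programming bound over from equal charges to matrices of charges. In \S\ref{ProofMain} we sum the resulting inequalities and prove the Main Theorem.

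\section{Expanding the kernel}\label{Kernel}

\subsection{The series}
For points $p=(r,z)$ and $p'=(r',z')$ of $P$, let
$$
D(p,p'):=(r+r')^2+|z-z'|^2.
$$
This is the squared distance between the two points when they are placed on opposite spikes. For $j\ge1$ define
\begin{equation}\label{Kj}
K_j(p,p'):=c_j\,\frac{(2rr')^j}{D(p,p')^{j+s/2}},\qquad\qquad c_j:=\frac{\Gamma(j+s/2)}{2\,j!\,\Gamma(1+s/2)},
\end{equation}
with the understanding that $K_j(p,p'):=0$ if $rr'=0$. As $s>-2$, we have $c_j>0$.

\begin{lemma}\label{Expansion}
For $p,p'\in P$ and $y,y'\in S^{d-1}$ we have, in $\R\cup\{+\infty\}$,
\begin{equation}\label{Series}
f_s\big(|(ry,z)-(r'y',z')|^2\big)=f_s\big(D(p,p')\big)+\sum_{j=1}^\infty K_j(p,p')\,(1+y\cdot y')^j .
\end{equation}
\end{lemma}

\begin{proof}
The squared distance on the left is $D-w$, where $D:=D(p,p')$ and $w:=2rr'(1+y\cdot y')$. Note that $0\le w\le4rr'\le D$. There is nothing to prove if $rr'=0$, so we may assume $D>0$. From \eqref{fs} we get $f_s'(u)=-\frac12u^{-1-s/2}$, and hence
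$$
\frac{(-1)^j}{j!}f_s^{(j)}(D)=c_jD^{-j-s/2}\qquad\qquad(j\ge1).
$$
For $w<D$, equation \eqref{Series} is therefore the Taylor expansion of $f_s$ about $D$. The case $w=D$ follows by monotone convergence.
\end{proof}

\subsection{Positivity of the coefficients}
The kernels $K_j$ are visibly non-negative. That they are also positive semi-definite is a form of the reflection positivity of Riesz kernels \cite{FILS} \cite{FL}. Since we need the case of equality, we give the proof. It rests on a classical integral over the cone
$$
\Omega:=\big\{(\lambda,\xi)\in\R\times\R^k\,\big|\ \lambda>|\xi|\big\}.
$$

\begin{lemma}\label{Cone}
Let $a>\max\!\big(0,\frac{k-1}2\big)$, and let $d\omega_a:=(\lambda^2-|\xi|^2)^{a-(k+1)/2}\,d\lambda\,d\xi$ on $\Omega$. Then there is a constant $C=C(a,k)>0$ such that
$$
\int_\Omega\e^{-t\lambda+i\xi\cdot z}\,d\omega_a=\frac{C}{(t^2+|z|^2)^a}\qquad\qquad(t>0,\ z\in\R^k).
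$$
\end{lemma}

\begin{proof}
For $k=0$ this is Euler's integral for $\Gamma(2a)$. For $k\ge1$, the substitution $\xi=\lambda\eta$ gives
$$
C:=\int_\Omega\e^{-\lambda}\,d\omega_a=\Gamma(2a)\int_{|\eta|<1}(1-|\eta|^2)^{a-(k+1)/2}\,d\eta<\infty .
$$
The measure $\omega_a$ is homogeneous of degree $2a$, and is invariant under the Lorentz transformations preserving $\Omega$. Hence
$$
\int_\Omega\e^{-t\lambda+\xi\cdot v}\,d\omega_a=\frac{C}{(t^2-v\cdot v)^a}\qquad\qquad(v\in\R^k,\ |v|<t).
$$
Both sides are holomorphic in the tube $\{v\in\C^k\,|\ |\mathrm{Re}\,v|<t\}$, where $t^2-v\cdot v$ has positive real part. They therefore agree at $v=iz$.
\end{proof}

\begin{lemma}\label{Positive}
Suppose $s>-2$, $s\ge k-3$ and $j\ge1$. Let $\nu_1,\ldots,\nu_N$ be finite positive measures of compact support on $P$, and put
\begin{equation}\label{Mj}
M^{(j)}_{\ell m}:=\iint K_j(p,p')\,d\nu_\ell(p)\,d\nu_m(p')\qquad\qquad(1\le\ell,m\le N).
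\end{equation}
Assume that the diagonal entries of $M^{(j)}$ are finite. Then all its entries are finite and non-negative, and $M^{(j)}$ is positive semi-definite. If $j\ge2$ and
$$
M^{(j)}_{\ell\ell}+M^{(j)}_{mm}-2M^{(j)}_{\ell m}=0,
$$
then $\nu_\ell$ and $\nu_m$ agree on $(0,\infty)\times\R^k$.
\end{lemma}

\begin{proof}
Let $\nu$ be a real linear combination of the $\nu_\ell$, and define
$$
F(\lambda,\xi):=\int r^j\,\e^{-\lambda r+i\xi\cdot z}\,d\nu(r,z).
$$
For $\varepsilon>0$ and $a$ as in Lemma \ref{Cone}, that lemma and Fubini's theorem give
\begin{equation}\label{Square}
\iint\frac{(rr')^j\,d\nu(p)\,d\nu(p')}{\big((r+r'+\varepsilon)^2+|z-z'|^2\big)^a}=\frac1C\int_\Omega|F(\lambda,\xi)|^2\,\e^{-\varepsilon\lambda}\,d\omega_a\ge0 .
\end{equation}
The left-hand side is continuous in $a$. It is therefore non-negative for all $a>0$ with $a\ge\frac{k-1}2$. By our assumptions on $s$, this includes $a=j+s/2$.

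Thus, if we replace $r+r'$ by $r+r'+\varepsilon$ in the definition of $D$, the matrix \eqref{Mj} becomes a positive semi-definite matrix $M(\varepsilon)$. As $\varepsilon$ decreases to $0$, its entries increase to those of $M^{(j)}$. They remain bounded, since $M(\varepsilon)_{\ell m}^2\le M(\varepsilon)_{\ell\ell}M(\varepsilon)_{mm}$. This proves the first claim.

If $j\ge2$, then $a=j+s/2>\frac{k-1}2$, and so \eqref{Square} itself holds. Take $\nu:=\nu_\ell-\nu_m$. By hypothesis, the left-hand side of \eqref{Square} tends to $0$ with $\varepsilon$. Since the right-hand side can only increase as $\varepsilon$ decreases, $F$ vanishes on the open set $\Omega$. But $F$ is entire, as $\nu$ has compact support. Hence $F$ vanishes identically, and so does the Fourier transform of the measure $r^j\nu$. Thus $r^j\nu=0$.
\end{proof}

\section{An inequality for the directions}\label{Directions}

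For a list $Y=(y_1,\ldots,y_N)$ of unit vectors, repetitions being allowed, let
$$
e_j(Y):=\frac1{N^2}\sum_{\ell,m=1}^N(1+y_\ell\cdot y_m)^j\qquad\qquad(j\ge1).
$$
We shall say that a set $X\subset S^{d-1}$ of $N$ points is \emph{certified} if for each $j\ge1$ there are a real polynomial $h_j$ and a real number $\alpha_j$ such that
\begin{align}
&h_j(t)\le(1+t)^j\quad\text{for }-1\le t\le1,\label{LP1}\\
&\text{the kernel }h_j(y\cdot y')-\alpha_j\text{ is positive semi-definite on }S^{d-1},\label{LP2}\\
&e_j(X)=\alpha_j+\frac{\delta_j}N,\quad\text{where }\delta_j:=2^j-h_j(1).\label{LP3}
\end{align}
The one substantial result that we quote is the following.

\begin{CK*}
Sharp sets, and the vertex set of the regular $600$-cell, are certified.
\end{CK*}

\noindent This is what is shown in the proof of \cite[Thm.\ 1.2]{CK}, applied to the potential $(1+t)^j$. Indeed, \cite[\S\S5--7]{CK} constructs a polynomial $h_j$ satisfying \eqref{LP1} whose ultraspherical coefficients are non-negative. This gives \eqref{LP2}, with $\alpha_j$ the coefficient of degree $0$. For this polynomial the bound of \cite[Prop.\ 4.1]{CK} is attained by $X$, that is,
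$$
\sum_{\substack{x,x'\in X\\ x\ne x'}}(1+x\cdot x')^j=N^2\alpha_j-Nh_j(1).
$$
Adding the diagonal terms gives \eqref{LP3}.\footnote{\ For a regular simplex with $N$ vertices nothing needs to be quoted. Let $h_j(t)=\alpha_j+\beta_jt$ be the tangent line to $(1+t)^j$ at $t=-1/(N-1)$. Then \eqref{LP1} holds by convexity, \eqref{LP2} holds because $\beta_j\ge0$, and \eqref{LP3} is immediate.}

Cohn and Kumar use $h_j$ to treat $N$ equal charges. For unequal charges, see \cite{BBD}. We need a version in which the products of the charges are replaced by the entries of a matrix.

\begin{lemma}\label{Matrix}
Let $X\subset S^{d-1}$ be a certified set of $N$ points, and let $y_1,\ldots,y_N\in S^{d-1}$. Let $M$ be a positive semi-definite symmetric $N\times N$ matrix with non-negative entries, and let $S$ be the sum of its entries. Then, for all $j\ge1$,
\begin{equation}\label{MatrixIneq}
\sum_{\ell,m}M_{\ell m}(1+y_\ell\cdot y_m)^j\ge e_j(X)\,S+\frac{\delta_j}{2N}\sum_{\ell,m}\big(M_{\ell\ell}+M_{mm}-2M_{\ell m}\big).
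\end{equation}
Every term of the last sum is non-negative. Furthermore, $\delta_j\ge0$ for all $j$, and $\delta_j>0$ for all large $j$.
\end{lemma}

\begin{proof}
Write $t_{\ell m}:=y_\ell\cdot y_m$. The left-hand side of \eqref{MatrixIneq} is
$$
\alpha_jS+\sum_{\ell,m}M_{\ell m}\big(h_j(t_{\ell m})-\alpha_j\big)+\sum_{\ell,m}M_{\ell m}\big((1+t_{\ell m})^j-h_j(t_{\ell m})\big).
$$
By \eqref{LP2}, the first sum is the trace of a product of two positive semi-definite matrices, so it is non-negative. By \eqref{LP1}, each term of the second sum is non-negative, and we keep only those with $\ell=m$. Using \eqref{LP3}, we obtain the lower bound
$$
\alpha_jS+\delta_j\tr(M)=e_j(X)\,S+\delta_j\Big(\tr(M)-\frac SN\Big).
$$
This is the right-hand side of \eqref{MatrixIneq}. The terms $M_{\ell\ell}+M_{mm}-2M_{\ell m}$ are non-negative because $M$ is positive semi-definite.

Taking $t=1$ in \eqref{LP1} shows that $\delta_j\ge0$. Let $\sigma$ be the uniform probability measure on the sphere. Then \eqref{LP2} and \eqref{LP1} give
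$$
2^{-j}\alpha_j\le2^{-j}\iint h_j(y\cdot y')\,d\sigma(y)\,d\sigma(y')\le\iint\Big(\frac{1+y\cdot y'}2\Big)^j\,d\sigma(y)\,d\sigma(y').
$$
As $d\ge2$, the last integral tends to $0$ when $j\to\infty$. On the other hand, the diagonal terms alone show that $2^{-j}e_j(X)\ge1/N$. Hence $\delta_j=N\big(e_j(X)-\alpha_j\big)>0$ for large $j$.
\end{proof}

\section{Proof of the Main Theorem}\label{ProofMain}

For a measure $\nu$ on $P$ and $y\in S^{d-1}$, let $\nu^y$ be the image of $\nu$ under $(r,z)\mapsto(ry,z)$. For a measure $\mu$ on $\R^d\times\R^k$, let $\overline\mu$ be its image on $P$ under $(x,z)\mapsto(|x|,z)$. Given a set $X$ of $N$ unit vectors, we define the symmetrization of $\mu$ by
$$
\mu^X:=\frac1N\sum_{x\in X}\overline\mu^{\,x}.
$$

\begin{theorem}\label{Symmetrization}
Suppose $s>-2$ and $s\ge k-3$, and let $X\subset S^{d-1}$ be a certified set of $N$ points. Let $\mu$ be a probability measure on $H(Y,A)$, where $|Y|\le N$ and $A\subset P$ is compact. Then
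\begin{equation}\label{Energy}
I_s(\mu)\ge I_s(\mu^X).
\end{equation}
If the two sides are finite and equal, and $\mu$ is not concentrated on the axis, then $|Y|=N$ and every distance occurs as often in $Y$ as in $X$.
\end{theorem}

\begin{proof}
We may assume that $I_s(\mu)<\infty$. List the elements of $Y$ as $y_1,\ldots,y_N$, with repetitions if $|Y|<N$. Partition $H(Y,A)$ into $N$ Borel sets, the $\ell$-th of which is contained in the copy of $A$ in the direction $y_\ell$. This gives positive measures $\nu_\ell$ on $A$ such that
$$
\mu=\sum_{\ell=1}^N\nu_\ell^{\,y_\ell},\qquad\qquad\overline\mu=\sum_{\ell=1}^N\nu_\ell .
$$
Let $M^{(j)}$ be as in \eqref{Mj}, and put
$$
S_0:=\iint f_s\big(D(p,p')\big)\,d\overline\mu(p)\,d\overline\mu(p'),\qquad S_j:=\iint K_j(p,p')\,d\overline\mu(p)\,d\overline\mu(p')\quad(j\ge1).
$$
Thus $S_j$ is the sum of the entries of $M^{(j)}$. The function $f_s(D)$ is bounded below on $A\times A$, and all the other terms in \eqref{Series} are non-negative. We may therefore integrate \eqref{Series} term by term, which gives
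\begin{align}
I_s(\mu)&=S_0+\sum_{j=1}^\infty\sum_{\ell,m}M^{(j)}_{\ell m}(1+y_\ell\cdot y_m)^j,\label{Imu}\\
I_s(\mu^X)&=S_0+\sum_{j=1}^\infty e_j(X)\,S_j.\label{ImuX}
\end{align}
Since $I_s(\mu)$ is finite, \eqref{Imu} shows that $S_0$ and all the $M^{(j)}_{\ell\ell}$ are finite. By Lemma \ref{Positive}, each $M^{(j)}$ satisfies the hypotheses of Lemma \ref{Matrix}. Hence the $j$-th term of \eqref{Imu} is at least the $j$-th term of \eqref{ImuX}. This proves \eqref{Energy}.

Suppose now that equality holds. Then the $j$-th terms agree for every $j$. Choose $j\ge2$ with $\delta_j>0$. By \eqref{MatrixIneq}, we have $M^{(j)}_{\ell\ell}+M^{(j)}_{mm}-2M^{(j)}_{\ell m}=0$ for all $\ell$ and $m$. Lemma \ref{Positive} shows that all the $\nu_\ell$ agree on $(0,\infty)\times\R^k$. As the kernels \eqref{Kj} vanish when $rr'=0$, it follows that for \emph{every} $j\ge1$ all entries of $M^{(j)}$ are equal to $S_j/N^2$. Moreover $S_j>0$, since $\mu$ is not concentrated on the axis. The equality of the $j$-th terms now reads
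$$
e_j(y_1,\ldots,y_N)=e_j(X)\qquad\qquad(j\ge1).
$$
A finite list of real numbers of given length is determined, up to order, by its power sums. Hence the $N^2$ inner products $y_\ell\cdot y_m$ are, up to order, those of $X$. In particular, only $N$ of them are equal to $1$, and so the $y_\ell$ are distinct.
\end{proof}

We can now prove the Main Theorem. We may assume that $A$ and $Y$ are non-empty. By the Cohn--Kumar Theorem, $X$ is certified. Let $\mu$ attain the minimum in \eqref{cap} for $E=H(Y,A)$. Then $\mu^X$ is a probability measure on $H(X,A)$, so Theorem \ref{Symmetrization} gives
\begin{equation}\label{Chain}
f_s\Big(\capa_s\!\big(H(Y,A)\big)^2\Big)=I_s(\mu)\ge I_s(\mu^X)\ge f_s\Big(\capa_s\!\big(H(X,A)\big)^2\Big).
\end{equation}
As $f_s$ is strictly decreasing, this proves \eqref{Main}.

Suppose that the two capacities are equal and positive. Then $I_s(\mu)=I_s(\mu^X)<f_s(0)$ by \eqref{Chain}. The sets $H(Y,A)$ and $H(X,A)$ have the same intersection with the axis. If this intersection has capacity zero, every probability measure on it has energy $f_s(0)$. Hence $\mu$ is not concentrated on the axis, and Theorem \ref{Symmetrization} shows that every distance occurs as often in $Y$ as in $X$.

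Conversely, if $Y$ has this property, then $|Y|=|X|$ and $e_j(Y)=e_j(X)$ for all $j$. Thus $Y$ is certified by the same polynomials as $X$. Interchanging $X$ and $Y$ in \eqref{Chain}, we obtain equality in \eqref{Main}. \hfill$\square$

\vskip.3cm
The same argument solves the Hedgehog Problem in hyperbolic space, for the same sets $X$. The hyperbolic transfinite diameter of a compact subset of the open unit ball is defined like $\capa_0$, with $|x-x'|$ replaced by
$$
[x,x']:=\frac{|x-x'|}{\sqrt{1-2\,x\cdot x'+|x|^2|x'|^2}} .
$$
Writing $r=\e^{-2u}$ and $r'=\e^{-2u'}$, we have in place of \eqref{Series}
$$
-\log\,[ry,r'y']=\log\frac{1+rr'}{r+r'}+\sum_{j=1}^\infty\frac{\sech^{2j}(u-u')-\sech^{2j}(u+u')}{2^{j+1}j}\,(1+y\cdot y')^j .
$$
The coefficients are bounded, and they are non-negative because $u,u'>0$. Since $\sech$ is a positive definite function, $\sech^{2j}(u)=\int\cos(tu)\,d\rho_j(t)$ for a positive measure $\rho_j$. The numerator above is then $2\int\sin(tu)\sin(tu')\,d\rho_j(t)$, which is a positive semi-definite kernel. Hence Lemma \ref{Matrix} applies as before, and gives \eqref{Main} for the hyperbolic transfinite diameter and any compact $A\subset[0,1)$.

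\vskip.3cm
It remains to show, as promised in the Introduction, that \eqref{Energy} does not hold for all completely monotonic kernels, and that it requires some lower bound on $s-k$. We do not know for which $s$ in the range $k-6\le s<k-3$ it holds.

\begin{lemma}\label{Counterexample}
Let $X\subset S^1\subset\C$ be the set of cube roots of unity.

{\rm(a)} Let $\Phi\in C^3\big([0,\infty)\big)$ satisfy $\Phi'''(0)<0$, as does $\Phi(u)=\e^{-u}$. Then there is a probability measure $\tau$ of finite support, lying on three rays from the origin of $\C$, such that
$$
\iint\Phi\big(|w-w'|^2\big)\,d\tau(w)\,d\tau(w')<\iint\Phi\big(|w-w'|^2\big)\,d\tau^X(w)\,d\tau^X(w').
$$

{\rm(b)} If $-2<s<k-6$, then \eqref{Energy} fails for some $\mu$, $A$ and $Y$ with $|Y|=3$.
\end{lemma}

\begin{proof}
Place a unit mass at each of the six points $r\e^{\pm i\vartheta}$ with $r=1,2,3$. At the points $r=1,2,3$ of the real axis, place the masses $m_r$ determined by the non-singular linear system
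$$
\sum_rm_rr=-12\cos\vartheta,\qquad\sum_rm_rr^2=-28\cos2\vartheta,\qquad\sum_rm_rr^3=-72\cos\vartheta .
$$
For $\vartheta=2\pi/3$ the solution is $m_1=m_2=m_3=1$. Fix $\vartheta\ne2\pi/3$ so close to $2\pi/3$ that the $m_r$ are positive and $\e^{3i\vartheta}\ne1$. Let $\tau$ be the resulting measure, normalized to have mass $1$, and write $\tau_{a,b}:=\int w^a\,\overline w^{\,b}\,d\tau(w)$. By construction,
$$
\tau_{1,0}=\tau_{2,0}=\tau_{2,1}=0,\qquad\qquad|\tau_{3,0}|<\int|w|^3\,d\tau(w)=\tau^X_{3,0}.
$$
The same three moments vanish for $\tau^X$, and $\tau_{a,a}=\tau^X_{a,a}$ for all $a$. Now
$$
J_n(\tau):=\iint|w-w'|^{2n}\,d\tau(w)\,d\tau(w')=\sum_{a,b=0}^n(-1)^{a+b}\binom na\binom nb\tau_{a,b}\,\tau_{n-a,n-b}.
$$
If $n\le3$ and $a\ne b$, one of the two moments in the product has total degree at most $3$. The product therefore vanishes, for $\tau$ and for $\tau^X$, unless $n=3$ and $\{a,b\}=\{0,3\}$. Hence $J_n(\tau)=J_n(\tau^X)$ for $n\le2$, while
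$$
\kappa:=J_3(\tau)-J_3(\tau^X)=2\big(|\tau^X_{3,0}|^2-|\tau_{3,0}|^2\big)>0 .
$$
Dilate $\tau$ by a factor $\varepsilon>0$. By Taylor's formula, the left-hand side in (a) minus the right-hand side becomes $\frac16\Phi'''(0)\kappa\,\varepsilon^6+o(\varepsilon^6)$. This is negative for small $\varepsilon$, which proves (a).

To prove (b), let $\beta$ be the uniform probability measure on the unit ball of $\R^k$, and let
$$
\Phi(u):=\iint f_s\big(u+|z-z'|^2\big)\,d\beta(z)\,d\beta(z').
$$
Since $s+6<k$, the function $|z-z'|^{-s-6}$ is integrable with respect to $\beta\times\beta$. We may therefore differentiate three times under the integral, up to $u=0$. Thus $\Phi\in C^3\big([0,\infty)\big)$ and $\Phi'''(0)<0$. Take $\tau$ as in (a) and $\mu:=\tau\times\beta$. Then $\mu^X=\tau^X\times\beta$, and the inequality in (a) says that $I_s(\mu)<I_s(\mu^X)$.
\end{proof}

\end{document}
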